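\documentclass[aps,pre,twocolumn,longbibliography]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rL}{\rho_{\text{L}}}
\newcommand{\rR}{\rho_{\text{R}}}
\newcommand{\sL}{s_{\text{L}}}
\newcommand{\sR}{s_{\text{R}}}
\newcommand{\Gad}{G_{\text{ad}}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Current fluctuations of the open weakly asymmetric exclusion process: proof of additivity, exact phase diagram and microscopic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


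\begin{abstract}
The open weakly asymmetric exclusion process is predicted to break particle-hole symmetry when it sustains a low current. This prediction assumes the additivity principle, namely that the optimal trajectory is independent of time, an assumption which fails for the same model on a ring. Here we prove the principle for all currents, fields and reservoir densities. The proof shows that the low-current regime is governed by a cooperative pair of equations, for which an oscillating trajectory can always be improved. We then solve the phase diagram. The critical field, the critical current and the order parameter are obtained in closed form at arbitrary gradient, the transition is shown to be of second order, and any other singularity is excluded. The Maxwell construction for the mass, known so far as an upper bound, turns out to be exact. Finally, we show that the leading eigenvalue of the tilted generator converges to the additivity prediction, which establishes the transition for the lattice model itself.
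\end{abstract}

\maketitle

\emph{Introduction.}-- Macroscopic fluctuation theory (MFT) expresses the large deviation function (LDF) of the current in a diffusive system as a minimum over space-time trajectories \cite{mft}. Nearly all explicit results rely on the additivity principle \cite{bd04}, which restricts this minimum to time-independent profiles. The restriction is not always legitimate \cite{bdgjl05,bdgjl06}. On a ring, the weakly asymmetric simple exclusion process (WASEP) prefers a traveling wave when the field is strong and the current is low \cite{bd05}, and a similar dynamical phase transition (DPT) has been observed in heat transport \cite{hg11}.

In contact with reservoirs, the WASEP is expected to respond to the same conditions in a different way. Assuming additivity, Bodineau and Derrida found at large field a competition between a dense and a dilute profile \cite{bd06}. Baek, Kafri and Lecomte derived a Landau theory for the breaking of particle-hole (PH) symmetry at small gradients \cite{bkl17,bkl18}. P\'erez-Espigares, Carollo, Garrahan and Hurtado \cite{pcgh} extended the picture to arbitrary gradients. They wrote the stationary profiles in terms of elliptic functions, fixed the integration constants and the critical current numerically, and supported the result with lattice calculations. Finite-size and spectral aspects have been developed since \cite{bkl19,hhp23,hurtado25}.

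To our knowledge, the hypothesis behind this phase diagram has remained unproved. Additivity is a theorem for the exclusion process at zero field \cite{bdgjl06}. With a field, there are numerical tests \cite{gv12}, a linear stability analysis at the transition point for equal reservoir densities \cite{bkl17}, and a local stability criterion \cite{sa16}. The latter needs the optimal driving field to exceed the physical one in modulus, and this fails in the region where the DPT takes place. None of these results excludes a cheaper oscillating trajectory of finite amplitude.

In this work we obtain three results. First, we prove additivity for the current LDF of the open WASEP, with no restriction on the parameters. Second, we classify all optimal profiles and find the critical line in closed form. Third, we derive the resulting cumulant generating function from the microscopic dynamics. The main text states the results and explains their origin, and complete proofs are given in the Supplemental Material (SM).

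\emph{Model.}-- We consider occupation numbers $n_k=0,1$ on the sites $k=1,\dots,L-1$, and represent the reservoirs by setting $n_0=\rL$ and $n_L=\rR$, with $0<\rho_{\text{L,R}}<1$. A particle crosses the bond $(k,k+1)$ to the right at rate $\frac12\text{e}^{E/L}n_k(1-n_{k+1})$ and to the left at rate $\frac12\text{e}^{-E/L}n_{k+1}(1-n_k)$. By reflection we may take $E\ge0$.

On diffusive scales, a trajectory of duration $\tau$ is a pair of fields $0\le\rho(x,t)\le1$ and $j(x,t)$, with $x\in[0,1]$. It obeys $\partial_t\rho+\partial_xj=0$, takes the boundary values $\rho_{\text{L,R}}$, and has $\iint[j^2+(\partial_x\rho)^2]/\sigma<\infty$, where $\sigma(\rho)=\rho(1-\rho)$ is the mobility. Its weight is $\exp(-L\cI_\tau)$, with \cite{mft}
\be
\cI_\tau=\int_0^\tau\! dt\int_0^1\! dx\,\frac{\big(j+\frac12\partial_x\rho-E\sigma\big)^2}{2\sigma}\,.
\label{action}
\ee
We write $q=\tau^{-1}\iint j$ and $m=\tau^{-1}\iint\rho$ for the empirical current and mass, and describe the boundary driving by
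\be
\Delta=\rL-\rR\,,\qquad h=\ln\frac{\rL(1-\rR)}{\rR(1-\rL)}\,.
\ee

\emph{Additivity of current fluctuations.}-- The current LDF is $G(q)=\lim_{\tau\to\infty}\tau^{-1}\inf\cI_\tau$, where the infimum runs over all trajectories with empirical current $q$. Let $\Gad(q)$ be the same quantity restricted to time-independent trajectories, and let $\Theta(\lambda)=\sup_q[\lambda q-\Gad(q)]$. Our first result is that \emph{every} trajectory with $\tau\ge4$ satisfies
\be
\lambda q-\frac{\cI_\tau}{\tau}\le\Theta(\lambda)+\frac{C}{\sqrt\tau}\,,
\label{bound}
\ee
where $C$ depends only on $\lambda$, $E$ and $\rho_{\text{L,R}}$. We also show that $\Gad$ is convex, so optimizing (\ref{bound}) over $\lambda$ gives $G\ge\Gad$. The opposite inequality holds by definition, and hence
\be
\boxed{G(q)=\Gad(q)\quad\text{for all }q,\,E,\,\rL,\,\rR\,.}
\label{additivity}
\ee
The bound (\ref{bound}) is not specific to the WASEP. It holds for constant diffusivity and any smooth mobility with $\sigma(0)=\sigma(1)=0$ and $\sigma''<0$.

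To see why, split the local chemical potential of an optimal time-periodic trajectory as $\ln[\rho/(1-\rho)]=u+v$, where $j=-\frac12\partial_x\rho+\sigma\partial_xu$. The optimality conditions become
\be
\begin{split}
-\partial_tu&=\tfrac12\partial_x^2u+\tfrac12\sigma'(\rho)\big[(\partial_xu)^2-E^2\big],\\
\partial_tv&=\tfrac12\partial_x^2v+\tfrac12\sigma'(\rho)\big[(\partial_xv)^2-E^2\big].
\end{split}
\label{uv}
\ee
The maximum principle prevents either square bracket from changing sign. If one of them is non-negative, additivity follows from the concavity of $\sigma$. The difficult case is the window
\be
|\lambda+E|<E\,,\qquad|\lambda+E+h|<E\,,
\label{window}
\ee
where both are negative. There, raising $u$ increases the source of $v$ and vice versa, so the system (\ref{uv}) is \emph{cooperative}.

It is a classical fact that order-preserving flows have no attracting cycles \cite{hirsch}. That fact does not apply directly, since (\ref{uv}) runs both forward and backward in time and our concern is the action, but its mechanism can be adapted. An oscillating optimum would have a zero mode $\partial_t\rho$ which changes sign. A Perron--Frobenius argument then produces a density perturbation of a single sign, and we show that this perturbation lowers the cost. Such a perturbation changes the total mass. It is therefore available in the open system and forbidden on the ring, where traveling waves do survive.

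\emph{Exact phase diagram.}-- Our second result is the solution of the stationary problem. The function $G(q)$ is always strictly convex and continuously differentiable, so there is no first-order DPT in the current. Let $K(\kappa)$, $\cE(\kappa)$ and $\Pi(n,\kappa)$ be the complete elliptic integrals of modulus $\kappa$, and define
\be
\boxed{E_c=2K(|\Delta|)\,.}
\label{Ec}
\ee
If $\rR\ne1-\rL$, or if $E<E_c$, the optimal profile is unique for all $q$ and $G$ is real analytic. There is then no DPT of any order.

If $\rR=1-\rL$ and $E>E_c$, then $G$ is analytic except at $\pm q_c$, where $G''$ has a finite, nonzero jump. The critical current is
\be
\boxed{\begin{gathered}
q_c=\tfrac14\sqrt{(1-\Delta^2)\big[E^2-4K(\kappa_c)^2\big]}\,,\\
2\kappa_cK(\kappa_c)=E|\Delta|\,.
\end{gathered}}
\label{qc}
\ee
At $\Delta=0$ this reduces to the known values $E_c=\pi$ and $q_c=\frac14\sqrt{E^2-\pi^2}$ \cite{bkl17,pcgh}. For the parameters $\rL=0.8$, $\rR=0.2$, $E=4$ of Ref.~\cite{pcgh} it gives $E_c\approx3.50$ and $q_c\approx0.34$.

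There is one optimal profile for $|q|\ge q_c$, and there are exactly two for $|q|<q_c$. To write the latter, let $\kappa>\kappa_c$ be the unique solution with $2K\le E$ of
\be
16q^2=\big(E^2-4K^2\big)\Big(1-\frac{4\kappa^2K^2}{E^2}\Big),
\label{kappa}
\ee
where $K\equiv K(\kappa)$. Then $\rho_q^-(x)=1-\rho_q^+(1-x)$ and
\be
\rho_q^+(x)=\frac12+\frac{\kappa K}{E}\sn(2Kx+z_0,\kappa)\,,
\label{profile}
\ee
with $z_0\in(-K,K)$ fixed by $2\kappa K\sn z_0=E\Delta$. The gradient enters only through the shift $z_0$. A symmetry-broken profile is thus half a period of the zero-gradient solution, translated to fit the reservoirs, and the transition occurs when its amplitude shrinks to $|\Delta|/2$. In this phase $G=\lambda q-\Theta$, with
\be
\begin{split}
\lambda&=-E-\frac h2+\frac{4q}{K}\,\Pi\Big(\frac{4\kappa^2K^2}{E^2},\kappa\Big),\\
\Theta&=-K\Big[\cE-\frac{1-\kappa^2}{2}K\Big]-\frac{E\Delta}{2}\,.
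\end{split}
\label{Theta}
\ee
Setting $\kappa=\kappa_c$ and $q=\pm q_c$ gives the critical biases $\lambda_c^\pm$.

\emph{Order parameter and Maxwell construction.}-- Integrating (\ref{profile}) we obtain the masses of the two phases,
\be
m_q^\pm=\frac12\pm\frac1E\artanh\sqrt{\frac{4\kappa^2K^2-E^2\Delta^2}{4K^2-E^2\Delta^2}}\,.
\label{mass}
\ee
They separate as $(q_c-|q|)^{1/2}$ for any gradient.

Consider now the joint mass-current LDF $G(m,q)$. A trajectory which switches once between the two phases was used in Ref.~\cite{pcgh} to show that $G(m,q)\le\Gad(q)$ for $m_q^-\le m\le m_q^+$. Since $G(m,q)\ge G(q)$, Eq.~(\ref{additivity}) supplies the matching lower bound,
\be
G(m,q)=G(q)\qquad\text{for }m_q^-\le m\le m_q^+\,.
\ee
No other trajectory can therefore improve on the Maxwell construction.

\emph{Microscopic results: Leading eigenvalue.}-- We tilt the Markov generator by a factor $\text{e}^{\pm\lambda/L}$ for each jump to the right or left, and add $\mu L^{-2}\sum_kn_k$ to its diagonal. Let $\theta_0(\lambda,\mu)$ be the leading eigenvalue. It describes the limit of long times at fixed $L$, whereas MFT takes $L\to\infty$ first. Because (\ref{bound}) is uniform in the initial profile, the two limits can be exchanged. Using the finite-time large deviation principle of Ref.~\cite{blm}, and taking $L$ even as is done there, we prove that
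\be
\boxed{\lim_{L\to\infty}L\,\theta_0(\lambda,0)=\Theta(\lambda)\quad\text{for all }\lambda\,.}
\label{micro}
\ee
The singularities at $\lambda_c^\pm$ are thus a property of the lattice gas. Moreover, for $\lambda_c^-<\lambda<\lambda_c^+$ and $q=\Theta'(\lambda)$,
\be
\liminf_{L\to\infty}L\,\theta_0(\lambda,\mu)\ge\Theta(\lambda)+\frac\mu2+\frac{|\mu|}{2}(m_q^+-m_q^-)\,,
\label{kink}
\ee
with equality at $\mu=0$. This proves the kink at zero mass bias which was found by numerical diagonalization in Ref.~\cite{pcgh}.

\emph{Conclusions.}-- We have shown that stationary profiles determine the current statistics of the open WASEP at any driving, and that PH symmetry breaking is its only DPT. Two questions raised by Ref.~\cite{pcgh} are not settled here. One is additivity for $G(m,q)$ outside the coexistence interval, where a mass bias can destroy the sign structure of (\ref{uv}). The other is the closing of the spectral gap, since our microscopic results concern the leading eigenvalue only. It would also be interesting to extend the argument to a density-dependent diffusivity.

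\onecolumngrid
\newpage
\renewcommand\thesection{S\arabic{section}}
\renewcommand\theequation{S\arabic{equation}}
\setcounter{equation}{0}

\begin{center}{\Large SUPPLEMENTAL MATERIAL}\end{center}

In \S\ref{s1} we reduce the bound (\ref{bound}) to a statement about smooth periodic trajectories, which is proved in \S\ref{s2}. In \S\ref{s3} we solve the stationary problem and prove the convexity of $\Gad$. In \S\ref{s4} we treat the lattice model.

Sections \S\ref{s1} and \S\ref{s2} apply to any mobility $\sigma$ which is smooth on $[0,1]$ with $\sigma(0)=\sigma(1)=0$ and $\sigma''<0$. We let $f$ be a solution of $f''=1/\sigma$, which is bounded on $[0,1]$, and set $h=f'(\rL)-f'(\rR)$. Subscripts $x$ and $t$ denote derivatives, and $C$ denotes constants independent of the trajectory and of $\tau$.

\section{Reduction to smooth periodic trajectories}
\label{s1}

We need two expressions for $\cJ\equiv\lambda q-\cI_\tau/\tau$. For the first, define the driving field $a(x,t)$ by $j=-\frac12\rho_x+\sigma a$, and let $E_\lambda=E+\lambda$. Writing $\la\cdot\ra$ for the space-time average,
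\be
\cJ=\frac{\lambda\Delta}{2}+\Big\la\sigma(\rho)\Big(E_\lambda a-\frac{a^2}{2}-\frac{E^2}{2}\Big)\Big\ra\,,\qquad
\rho_t=\tfrac12\rho_{xx}-(\sigma a)_x\,.
\label{Ja}
\ee
For the second, expand the square in (\ref{action}). The continuity equation gives
\[
\iint \frac{j\rho_x}{\sigma}=-h\tau q+\Big[\int_0^1\big(f(\rho)-(f'(\rL)-hx)\rho\big)dx\Big]_0^\tau\,,
\]
so that
\be
\cJ=\Big(E_\lambda+\frac h2\Big)q-\frac{E\Delta}{2}-\Big\la\frac{j^2+\rho_x^2/4}{2\sigma}+\frac{E^2\sigma}{2}\Big\ra+O(1/\tau)\,.
\label{Jsym}
\ee
The remainder is uniform over trajectories and vanishes for periodic ones. Since $\sigma$ is concave, $(j^2+\rho_x^2/4)/\sigma$ is a convex function of $(\rho,\rho_x,j)$.

We show in \S\ref{s2} that
\be
\cJ\le\Theta(\lambda)\quad\text{for every smooth time-periodic trajectory with }0<\rho<1\,.
\label{periodic}
\ee
Let us see that this implies (\ref{bound}).

\emph{Smoothing.} Take any periodic trajectory, and let $\bar\rho$ be the linear profile joining $\rL$ to $\rR$. Form a convex combination with $(\bar\rho,0)$, giving the latter a small weight, so that the density stays away from $0$ and $1$. Then mollify in time. By convexity and the continuity of $\la\sigma\ra$, each step lowers (\ref{Jsym}) by an arbitrarily small amount at most. Finally, truncate the sine series of $\rho-\bar\rho$ and the cosine series of $j$ at the same order. This preserves the continuity equation and the boundary values. The truncations converge in $H^1$ and $L^2$ respectively, uniformly in time, so $\cJ$ converges. Hence (\ref{periodic}) holds for all periodic trajectories.

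\emph{Closing the loop.} Take now any trajectory of duration $\tau\ge4$. We may assume $\cJ\ge\Theta$. By (\ref{Ja}), the contribution to $\tau\cJ$ per unit time is at most $C-\frac14\int\sigma(a-E)^2dx$. It follows that $\cI_\tau\le C\tau$ and $|q|\le C$, and then (\ref{Jsym}) gives $\iint\rho_x^2/\sigma\le C\tau$. We can thus choose $t_1\le\sqrt\tau$ and $t_2\ge\tau-\sqrt\tau$ such that the profiles $\rho_i=\rho(\cdot,t_i)$ obey $\int\rho_{i,x}^2/\sigma\le C\sqrt\tau$. Discarding the times outside $[t_1,t_2]$ lowers $\tau\cJ$ by at most $C\sqrt\tau$.

Join each $\rho_i$ to $\bar\rho$ by
\be
\rho=(1-t^2)\rho_i+t^2\bar\rho\,,\qquad j=2t\int_0^x(\rho_i-\bar\rho)\,dy\,,\qquad0\le t\le1\,,
\label{join}
\ee
or by its time reverse. Along this path $\sigma\ge t^2\sigma(\bar\rho)$, so $j^2/\sigma$ is bounded, and $\int\rho_x^2/\sigma\le C\sqrt\tau$ by convexity. We obtain a periodic trajectory of period $T=\tau+O(\sqrt\tau)$, and hence $\tau\cJ\le T\Theta+C\sqrt\tau$. This is (\ref{bound}).

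\section{Optimal periodic trajectories are stationary}
\label{s2}

Throughout this section all functions have a fixed period $T$ in time. We use the following standard facts of linear parabolic theory \cite{hess,lieberman}. For bounded $b$, the operators $\pm\partial_t-\frac12\partial_x^2-b\,\partial_x$ with zero Dirichlet data are invertible from $W^{2,1}_p$ to $L^p$ for large $p$. Their adjoints are invertible as well, in the corresponding weak formulation. All these inverses preserve positivity. For smooth $b$, they map a nonzero non-negative source to a function which is positive in the interior and has nonzero slope at $x=0,1$.

We also need a \emph{sign rule}: if $\pm y_t=\frac12y_{xx}+by_x$ with $b$ bounded, and $y$ has constant boundary values, then $y_x$ has the sign of $y(1)-y(0)$, in the weak sense. The sign is strict if $b$ is smooth and $y(1)\neq y(0)$. Indeed, for smooth $b$ the function $z=y_x$ solves the Fokker--Planck equation $\pm z_t=(\frac12z_x+bz)_x$, and its flux vanishes at the walls because $y_t=0$ there. The periodic solutions of this problem are the multiples of one strictly positive solution, and $\int z\,dx=y(1)-y(0)$. For bounded $b$ the weak inequality follows by approximating $b$ with smooth, uniformly bounded functions.

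\subsection{Optimality conditions}

Fix $M>E$ and maximize $\cJ$ over periodic trajectories with $|a|\le M$. Every trajectory in (\ref{periodic}) belongs to such a class, and the cutoff provides the regularity that we need.

A maximizer $(\rho,a)$ exists. Along a maximizing sequence, $\rho_x$ and $j$ are bounded in $L^2$ by (\ref{Jsym}). By the Aubin--Lions lemma, $\rho$ converges strongly in $L^2$ along a subsequence. The constraint $|j+\frac12\rho_x|\le M\sigma$ passes to the limit, and (\ref{Jsym}) is upper semicontinuous. Both $\rho$ and $1-\rho$ solve linear divergence-form equations with bounded drifts, $a\sigma/\rho$ and $-a\sigma/(1-\rho)$. Hence $\rho$ is H\"older continuous, and $0<\rho<1$ by the Harnack inequality.

Define $u$ as the periodic solution of the \emph{linear} problem
\be
u_t+\tfrac12u_{xx}+\sigma'(\rho)\,g(a)=0\,,\qquad g(c)\equiv c\,u_x-\frac{c^2}{2}-\frac{E^2}{2}\,,\qquad u(0,t)=0\,,\quad u(1,t)=E_\lambda\,.
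\label{adjoint}
\ee
Its gradient is H\"older continuous. Let $(\tilde\rho,\tilde a)$ be any other periodic trajectory, and put $p=u-E_\lambda x$. Testing its continuity equation against $p$ and adding the result to (\ref{Ja}) gives $\tilde\cJ=\lambda\Delta/2+\la\tilde\rho u_t-\frac12\tilde\rho_xp_x+\sigma(\tilde\rho)g(\tilde a)\ra$. Subtract the same formula for $(\rho,a)$, integrate by parts and use (\ref{adjoint}). This yields the exact identity
\be
\tilde\cJ-\cJ=\big\la\sigma(\tilde\rho)\,[g(\tilde a)-g(a)]\big\ra+\big\la g(a)\,[\sigma(\tilde\rho)-\sigma(\rho)-\sigma'(\rho)(\tilde\rho-\rho)]\big\ra\,.
\label{identity}
\ee
Around a stationary solution, its quadratic part is the form studied in Ref.~\cite{sa16}.

Now perturb the field as $\tilde a=a+\epsilon\alpha$, with $\alpha$ bounded. The linearization of the density equation in (\ref{Ja}) is invertible. The implicit function theorem therefore gives a periodic solution $\tilde\rho=\rho+\epsilon\xi+O(\epsilon^2)$, uniformly in $x$ and $t$, where
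\be
\xi_t-\tfrac12\xi_{xx}+(\sigma'a\,\xi)_x=-(\sigma\alpha)_x\,,\qquad\xi(0,t)=\xi(1,t)=0\,.
\label{response}
\ee
The last term of (\ref{identity}) is $O(\epsilon^2)$. Optimality thus requires $\la\sigma g'(a)\alpha\ra\le0$ whenever $|a+\alpha|\le M$, which means that $a$ maximizes $g$ on $[-M,M]$ at almost every point. So $g(a)=H(u_x)$, where
\[
H(w)=\max_{|c|\le M}\Big(cw-\frac{c^2}{2}-\frac{E^2}{2}\Big)
\]
is Lipschitz, has the sign of $|w|-E$, and equals $(w^2-E^2)/2$ for $|w|\le M$.

Since $H(\pm E)=0$, the functions $y=u\mp Ex$ solve $-y_t=\frac12y_{xx}+by_x$ with the bounded drift $b=\sigma'H(u_x)/(u_x\mp E)$. The sign rule gives
\be
|E_\lambda|\ge E\ \Rightarrow\ |u_x|\ge E\,,\qquad\qquad|E_\lambda|<E\ \Rightarrow\ |u_x|\le E\,.
\label{signs}
\ee

\subsection{Outside the window}

Suppose $|E_\lambda|\ge E$. Then $g(a)\ge0$, and the concavity of $\sigma$ turns (\ref{identity}) into $\tilde\cJ-\cJ\le-\frac12\la\sigma(\tilde\rho)(\tilde a-a)^2\ra$ for $|\tilde a|\le M$. Every time translate of the maximizer is also a maximizer, so $a$ is independent of time. The periodic density driven by a given $a$ is unique, because the difference of two of them solves a homogeneous equation of the type (\ref{response}). The maximizer is therefore stationary, and $\cJ\le\Theta(\lambda)$.

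Suppose next $|E_\lambda+h|\ge E$. By (\ref{Jsym}), the reversal $(\rho,j)(t)\to(\rho,-j)(-t)$ leaves $\cJ$ unchanged if $E_\lambda$ is replaced by $-(E_\lambda+h)$. This is the Gallavotti--Cohen symmetry. It preserves stationarity and reduces this case to the previous one.

\subsection{Inside the window}

Assume now (\ref{window}). By (\ref{signs}) the cutoff is inactive, so $a=u_x$, and Schauder estimates applied alternately to $u$ and $\rho$ show that both are smooth. Put $v=f'(\rho)-u$. Then
\be
\rho_x=\sigma(u_x+v_x)\,,\qquad\rho_t=\tfrac12\rho_{xx}-(\sigma u_x)_x=-\tfrac12\rho_{xx}+(\sigma v_x)_x\,,
\label{rhouv}
\ee
and substituting in $v_t=\rho_t/\sigma-u_t$ gives the system (\ref{uv}). Since $v(1,t)-v(0,t)=-(E_\lambda+h)$, the strict sign rule applies to both $u\mp Ex$ and $v\mp Ex$. We obtain
\be
\beta_u\equiv\tfrac12\sigma''(u_x^2-E^2)>0\,,\qquad\beta_v\equiv\tfrac12\sigma''(v_x^2-E^2)>0\,.
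\ee
Introduce the Dirichlet operators
\be
\cA=-\partial_t-\tfrac12\partial_x^2-\sigma'u_x\partial_x\,,\qquad\cB=\partial_t-\tfrac12\partial_x^2-\sigma'v_x\partial_x\,.
\ee
The left side of (\ref{response}) is $\cA^\dagger\xi$. For any smooth $\chi$ we have the two identities
\begin{align}
\cA^\dagger(\sigma\chi)+\cB^\dagger(\sigma\chi)&=-(\sigma\chi_x)_x\,,\label{id1}\\
\cB^\dagger(\sigma\chi)&=\sigma\cA\chi+\sigma^2(\beta_v-\beta_u)\chi\,.\label{id2}
\end{align}
The first follows from $\sigma_x=\sigma\sigma'(u_x+v_x)$. The same relation gives $\cB^\dagger(\sigma\chi)=\sigma\cA\chi+\chi\,\cB^\dagger\sigma$. By (\ref{rhouv}), $\cB^\dagger\sigma=\sigma''\rho_x(\sigma v_x-\frac12\rho_x)=\frac12\sigma''\sigma^2(v_x^2-u_x^2)$, which proves the second.

\emph{A positive mode.} Consider the operator
\[
\omega\mapsto\sigma\big[\beta_u(\cA^\dagger)^{-1}\omega+\beta_v(\cB^\dagger)^{-1}\omega\big]
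\]
on continuous periodic functions which vanish at $x=0,1$ and have a continuous $x$ derivative. It is compact and strongly positive. The Krein--Rutman theorem provides an eigenvalue $\nu>0$ and smooth functions $\omega,\xi_1,\xi_2$, positive in the interior and zero at the walls, such that
\be
\cA^\dagger\xi_1=\cB^\dagger\xi_2=\omega\,,\qquad\beta_u\xi_1+\beta_v\xi_2=\nu\,\omega/\sigma\,.
\label{KR}
\ee

\emph{Time dependence implies $\nu>1$.} Differentiating (\ref{uv}) in time gives $\cA u_t=\beta_u\rho_t$ and $\cB v_t=\beta_v\rho_t$, with $u_t=v_t=0$ at the walls. If $\rho_t\not\equiv0$, it takes both signs by periodicity. In the interior we then have the strict inequality
\[
|\rho_t|/\sigma=|u_t+v_t|<\cA^{-1}\big(\beta_u|\rho_t|\big)+\cB^{-1}\big(\beta_v|\rho_t|\big)\,.
\]
Multiplying by $\omega$ and averaging, $\la\omega|\rho_t|/\sigma\ra<\la(\beta_u\xi_1+\beta_v\xi_2)|\rho_t|\ra=\nu\la\omega|\rho_t|/\sigma\ra$. Thus $\nu>1$.

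\emph{Optimality implies $\nu\le1$.} Choose the perturbation $\alpha=\chi_x$ with $\chi=\xi_2/\sigma$, which respects the cutoff for small $\epsilon$. By (\ref{KR}) and (\ref{id1}),
\[
\cA^\dagger(\xi_1+\xi_2)=\cB^\dagger\xi_2+\cA^\dagger\xi_2=-(\sigma\chi_x)_x\,,
\]
so the density response (\ref{response}) is $\xi=\xi_1+\xi_2>0$. It follows that $\la\sigma\chi_x^2\ra=\la\chi\cA^\dagger\xi\ra=\la\xi\cA\chi\ra$, while (\ref{id2}) gives $\cA\chi=\omega/\sigma+(\beta_u-\beta_v)\xi_2$. Expanding (\ref{identity}) to second order, we find
\be
\lim_{\epsilon\to0}\frac{2(\tilde\cJ-\cJ)}{\epsilon^2}=\la\beta_u\xi^2\ra-\la\sigma\chi_x^2\ra=\big\la\xi\,(\beta_u\xi_1+\beta_v\xi_2-\omega/\sigma)\big\ra=(\nu-1)\,\la\xi\omega/\sigma\ra\,.
\label{second}
\ee
The left side cannot be positive at a maximizer, so $\nu\le1$.

We conclude that $\rho_t\equiv0$. Then $\cA u_t=0$, so $u$ and $j$ are also independent of time, and $\cJ\le\Theta(\lambda)$. This completes the proof of (\ref{periodic}) and of (\ref{bound}).

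\section{Solution of the stationary problem}
\label{s3}

We return to $\sigma=\rho(1-\rho)$ and use the variables $s=2\rho-1=\sin\phi$, $r=1-s^2$ and $Q=4q$. By (\ref{Jsym}),
\be
\Gad(q)=\frac{F(Q)}{8}-\Big(E+\frac h2\Big)q+\frac{E\Delta}{2}\,,\qquad
F(Q)=\min_\phi\int_0^1\big(\phi'^2+W\big)dx\,,\qquad W=\frac{Q^2}{r}+E^2r\,.
\label{F}
\ee
This is the action of a particle in a potential, a picture also used in Refs.~\cite{sa16,shp17}. The problem for $F$ is unchanged by $x\to1-x$ and by $\phi\to-\phi$, so we may assume $\sL\ge|\sR|$.

Minimizers exist by the direct method and stay away from $\pm\pi/2$. For $Q\ne0$, reaching these values makes the integral diverge. For $Q=0$, they are equilibria of the Euler--Lagrange equation and cannot be touched with zero velocity. Every minimizer is therefore smooth and has the first integral \cite{bd06,pcgh}
\be
\phi'^2=k+W\,,\qquad\text{or}\qquad s'^2=P\equiv Q^2+kr+E^2r^2\,.
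\label{first}
\ee
In particular, \emph{no rearrangement of a minimizer which preserves the integral can have a corner}.

We show below that the minimizer is unique up to symmetry. By compactness it then depends continuously on $Q$, and $F$ is $C^1$ with
\be
F'(Q)=2\Lambda\,,\qquad\Lambda\equiv Q\int_0^1\frac{dx}{r}\,,\qquad\lambda=\Gad'(q)=\Lambda-E-\frac h2\,.
\label{Lambda}
\ee
Since $F$ is even, we take $Q\ge0$.

\subsection{Reservoirs on the same side of half filling}

Let $\sR\ge0$. If $\phi$ is a minimizer, so is $|\phi|$. Hence $\phi$ has no interior zero unless $\phi\equiv0$, and we may take $\phi\ge0$ and use $r$ as the unknown. The integrand
\[
\frac{r'^2}{4r(1-r)}+\frac{Q^2}{r}+E^2r
\]
is jointly convex in $(Q,r,r')$, so $F$ is convex. Two minimizers at the same $Q$ must saturate the convexity inequality for the first term. As $r(1-r)$ is strictly concave, both derivatives then vanish wherever the two minimizers differ. They agree at the boundary, so they coincide.

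Suppose $\sL>0$, so that $\phi>0$ on $[0,1)$. Let $\mathcal{D}=-\partial_x^2+\frac12W''(\phi)$ be the Hessian, and put $\eta=\sin\phi\cos\phi$. The equation of motion $\phi''=\eta\,(Q^2/r^2-E^2)$ gives
\[
\mathcal{D}\eta=4\eta\,\big(\phi'^2+s^2Q^2/r^2\big)\ge0\,.
\]
If $\psi>0$ is the lowest Dirichlet eigenfunction of $\mathcal{D}$, with eigenvalue $d_0$, then
\[
d_0\int\eta\psi=\int\psi\,\mathcal{D}\eta+\eta(0)\psi'(0)-\eta(1)\psi'(1)>0\,.
\]
The minimizer is thus nondegenerate, and $F$ is analytic by the implicit function theorem. Being convex, analytic and bounded below by $Q^2$, it is strictly convex. The case $\sL=\sR=0$ is completed in the last subsection.

\subsection{Reservoirs on opposite sides of half filling}

\emph{Shape of the minimizer.} Let $\sR<0$. A minimizer vanishes exactly once, since reflecting it between two zeros would create a corner. If it is not monotone, it turns at the smallest positive zero $s_1\ge\sL$ of the even polynomial $P(s)$, or at $-s_1$. This zero must be simple, since it is reached at finite $x$. This requires $E>0$ and
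\be
P=E^2(X-s^2)(Y-s^2)\,,\qquad X=s_1^2<Y\le1\,,\qquad Q^2=E^2(1-X)(1-Y)\,.
\label{XY}
\ee

Suppose that the profile has an interior minimum. It then ends with an excursion from $\sR$ to $-s_1$ and back. Remove this excursion, change its sign, and insert it at the last point where $s=|\sR|$. The integral is unchanged, and a corner appears unless that point is $x=0$. An interior minimum is therefore possible only if $\sL=-\sR$ and there is no interior maximum, in which case the profile is the PH image of one with a single maximum. Up to this symmetry, a minimizer is either \emph{monotone} or has \emph{one maximum}.

\emph{Uniqueness.} The constant $k$ is fixed by requiring that the profile has length $\ell=1$. For the two types,
\be
\ell_{\text{mon}}=\int_{\sR}^{\sL}\frac{ds}{\sqrt P}\,,\qquad
\ell_{\text{max}}=\Big(\int_{\sL}^{s_1}+\int_{\sR}^{s_1}\Big)\frac{ds}{\sqrt P}=\frac{2K\big(\sqrt{X/Y}\big)}{E\sqrt Y}-\int_{|\sR|}^{\sL}\frac{ds}{\sqrt P}\,.
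\label{lengths}
\ee
Clearly $\ell_{\text{mon}}$ is strictly decreasing in $k$. The first form of $\ell_{\text{max}}$ shows that $\partial_Y\ell_{\text{max}}<0$, and the second that $\partial_X\ell_{\text{max}}>0$. At fixed $Q$, $Y$ is non-increasing in $X$, so $\ell_{\text{max}}$ has a positive derivative in $X$.

If $Q\ge E(1-\sL^2)$, Eq.~(\ref{XY}) has no solution with $X\ge\sL^2$. Only the monotone type occurs, with $P>0$ on $[\sR,\sL]$. If $Q<E(1-\sL^2)$, the two families meet at $X=\sL^2$, where they have the common length
\be
\ell_0(Q)=\frac1E\int_{\sR}^{\sL}\frac{ds}{\sqrt{(\sL^2-s^2)(Y-s^2)}}\,,\qquad Y=1-\frac{Q^2}{E^2(1-\sL^2)}\,,
\label{l0}
\ee
and $\ell_{\text{mon}}\le\ell_0<\ell_{\text{max}}$. Thus $\ell=1$ has exactly one solution, which has a maximum if and only if $\ell_0(Q)<1$. The function $\ell_0$ increases strictly to infinity, so the type changes at one value $Q_*$ at most.

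\emph{Analyticity.} Away from $Q_*$ the length is analytic in its parameters and has a nonzero derivative at fixed $Q$, so $F$ is analytic. At $Q_*$, the function $\phi'$ solves the linearized equation of motion and vanishes at $x=0$. If $\sL>|\sR|$ it does not vanish at $x=1$. The shooting map $\phi'(0)\mapsto\phi(1)$ then has a nonzero derivative, and $F$ is analytic at $Q_*$ too.

\emph{Convexity.} It suffices to show that $d\Lambda/dQ>0$ on each branch. On the monotone branch let $S(k,Q)=\int_{\sR}^{\sL}\sqrt P\,ds/r$. Then $\ell=2S_k$, $\Lambda=S_Q$ and $S_{kk}<0$, so along $\ell=1$
\be
\frac{d\Lambda}{dQ}=S_{QQ}-\frac{S_{kQ}^2}{S_{kk}}=\max_\gamma\,(\partial_Q-2\gamma\partial_k)^2S=\max_\gamma\int_{\sR}^{\sL}\frac{k+2\gamma Q+(E^2-\gamma^2)r}{P^{3/2}}\,ds\,.
\ee
Let $r_0$ minimize $w(r)=P/r$ over the range of the profile, and choose $\gamma=Q/r_0$. The numerator becomes $w(r_0)+w'(r_0)(r-r_0)\ge w(r_0)>0$, as required.

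On the other branch, regard $Q$ and $P$ as functions of $(X,Y)$ through (\ref{XY}). Direct differentiation gives
\[
\partial_X\frac{Q}{r\sqrt P}=\frac{Q}{1-X}\,\partial_X\frac{1}{\sqrt P}\,,
\]
and the same with $X$ replaced by $Y$. The integrals for $\ell$ and $\Lambda$ can be taken along a fixed contour which goes around the branch point $s_1$, so we may differentiate under the integral sign. Hence $\Lambda_X=Q\ell_X/(1-X)$ and $\Lambda_Y=Q\ell_Y/(1-Y)$. Imposing $\ell_XdX+\ell_YdY=0$, we obtain
\be
\frac{d\Lambda}{dQ}=\frac{2(Y-X)}{(1-Y)/\ell_X-(1-X)/\ell_Y}\,.
\label{slope}
\ee
This is positive because $\ell_X>0>\ell_Y$. Therefore $F$ is strictly convex.

\subsection{PH-symmetric reservoirs}

Let $\sL=-\sR=|\Delta|$. The last integral in (\ref{lengths}) vanishes, so a profile with a maximum spans exactly half a period of the motion (\ref{first}). With $\kappa^2=X/Y$, the condition $\ell_{\text{max}}=1$ reads
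\be
\sqrt Y=\frac{2K(\kappa)}{E}\,,\qquad\sqrt X=\frac{2\kappa K(\kappa)}{E}\,.
\ee
Inserting this in (\ref{XY}) gives (\ref{kappa}), whose right side decreases strictly with $\kappa$ while $2K\le E$. The solution of (\ref{first}) is $s=\sqrt X\sn(E\sqrt Yx+z_0,\kappa)$, which is (\ref{profile}). Such a profile exists precisely when $X>\Delta^2$ and $Y\le1$. The first condition means $\kappa>\kappa_c$, or $|q|<q_c$ with $q_c$ given by (\ref{qc}). The two conditions are compatible if and only if $E>2K(|\Delta|)$, which is (\ref{Ec}).

For $\Delta\ne0$, the previous subsection shows that this profile and its PH image are the only minimizers when they exist. For $\Delta=0$, the non-negative minimizer is either this profile or $\phi\equiv0$. The Hessian at $\phi\equiv0$ has lowest eigenvalue $\pi^2+Q^2-E^2$, which is negative exactly for $|q|<q_c$. The same conclusion follows, with $\Lambda=Q$ for $|q|\ge q_c$ and with (\ref{slope}) valid for $|q|<q_c$.

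\emph{Order of the transition.} At $q_c$ we have $X=\Delta^2<Y<1$. As $q\uparrow q_c$, $\ell_X$ tends to a finite positive value. For $\Delta\neq0$, Eq.~(\ref{slope}) also holds on the monotone branch near $q_c$. As $q\downarrow q_c$, $\ell_Y$ has the same limit as from below, whereas $\ell_X=-\frac12\int ds/[(X-s^2)\sqrt P]\to-\infty$. Since $\Gad''=4\,d\Lambda/dQ$, both one-sided limits of $\Gad''$ are finite and positive, and
\be
\frac{\Gad''(q_c+0)}{\Gad''(q_c-0)}=1+\frac{(1-Y)\,|\ell_Y|}{(1-X)\,\ell_X}>1\,,
\ee
with the derivatives of $\ell_{\text{max}}$ evaluated at the critical point. For $\Delta=0$ we have $Y=\pi^2/E^2$, $\ell_X=1/(4Y)$ and $\ell_Y=-1/(2Y)$, and the ratio equals $3-2\pi^2/E^2>1$.

\emph{Mass and generating function.} A primitive of $\sn z$ is $\kappa^{-1}\ln(\dn z-\kappa\cn z)$. Integrating (\ref{profile}) over half a period gives $m_q^+=\frac12+E^{-1}\artanh(\kappa\cn z_0/\dn z_0)$, and substituting $\kappa\sn z_0=E\Delta/(2K)$ yields (\ref{mass}). The radicand in (\ref{mass}) and $q_c-|q|$ both vanish linearly in $\kappa^2-\kappa_c^2$, which gives the exponent $1/2$.

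With $\Pi(n,\kappa)=\int_0^Kdz/(1-n\sn^2z)$ we have $\Lambda=Q\,\Pi(X,\kappa)/K$. Using $k=-E^2(2-X-Y)$ and $\int_0^1s^2dx=Y(1-\cE/K)$, we also find
\be
F=k+2Q\Lambda+2E^2\int_0^1r\,dx=2Q\Lambda+4K\big[2\cE-(1-\kappa^2)K\big]\,.
\ee
By (\ref{F}) and (\ref{Lambda}), $\Theta=(2Q\Lambda-F)/8-E\Delta/2$, and (\ref{Theta}) follows.

\section{Leading eigenvalue of the tilted generator}
\label{s4}

We use two results of Bertini, Landim and Mourragui \cite{blm}. They hold for any real field, and we restate them on the interval $[0,1]$ with $L$ even.

(i) (Theorem 2.1 and the explicit form of the rate function.) Fix $\tau$, and let the empirical densities of the initial configurations converge weakly to a measurable profile $0\le\rho_0\le1$. The empirical density on $[0,\tau]$ then obeys a large deviation principle with speed $L$ and a good rate function. This function is finite only on paths which start at $\rho_0$, take the reservoir values at the boundary and have $\iint\rho_x^2/\sigma<\infty$. On those paths it equals $\min_j\cI_\tau$.

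(ii) (Theorem 3.2.) The space-time average of a local function of the occupation numbers may be replaced by that of its Bernoulli expectation, evaluated at the density in a box of size $\epsilon L$. The probability of any fixed error is superexponentially small when $L\to\infty$ and then $\epsilon\to0$.

The off-diagonal elements of the tilted generator are those of the untilted process with field $E_\lambda$; see Ref.~\cite{vanicat} for related mappings. The two generators differ by a diagonal matrix $V$. Subtracting the escape rates at fields $E_\lambda$ and $E$, and using $\sum_k(n_k-n_{k+1})=\Delta$, we find
\be
L\,V(n)=\frac{\lambda\Delta}{2}+\frac{E_\lambda^2-E^2}{4L}\sum_{k=0}^{L-1}\big[n_k(1-n_{k+1})+n_{k+1}(1-n_k)\big]+\frac\mu L\sum_{k=1}^{L-1}n_k+O(L^{-2})\,.
\ee
Let $Z_\tau(n)$ be the expectation of $\exp\int_0^{L^2\tau}V\,dt$ for the process with field $E_\lambda$ started at $n$. The Feynman--Kac formula and the Perron--Frobenius theorem give
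\be
\min_nZ_\tau(n)\le\text{e}^{L^2\tau\theta_0(\lambda,\mu)}\le\max_nZ_\tau(n)\,.
\label{PF}
\ee

The set of profiles is weakly compact, so along subsequences the configurations attaining either extremum converge to some $\rho_0$. Since $LV$ is bounded, (ii) allows us to replace it by $\lambda\Delta/2+\int[\frac12(E_\lambda^2-E^2)\sigma(\rho^\epsilon)+\mu\rho]\,dx$, where $\rho^\epsilon$ is the locally averaged density. This functional is bounded and continuous, so Varadhan's lemma applies by (i). Only paths of bounded action contribute to the resulting supremum. On them $\iint\rho_x^2$ is bounded by (\ref{Jsym}), so the limit $\epsilon\to0$ is uniform. Finally,
\[
\tfrac12(E_\lambda^2-E^2)\sigma-\tfrac12\sigma(a-E_\lambda)^2=\sigma\big(E_\lambda a-\tfrac12a^2-\tfrac12E^2\big)
\]
is the integrand of (\ref{Ja}). Along these subsequences we therefore have
\be
\lim_{L\to\infty}\frac{1}{L\tau}\ln Z_\tau=\sup\big\{\cJ+\mu m\ :\ \text{trajectories starting at }\rho_0\big\}\,.
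\label{varadhan}
\ee

For $\mu=0$, the bound (\ref{bound}) shows that (\ref{varadhan}) is at most $\Theta(\lambda)+C/\sqrt\tau$, whatever $\rho_0$ is.

For the lower bound, follow the hydrodynamic equation from $\rho_0$, which has zero action. By (\ref{Jsym}) there is a time $t\le1$ at which $\int\rho_x^2/\sigma\le C$, uniformly in $\rho_0$. From there, two paths of the form (\ref{join}) lead at bounded cost to any optimal stationary profile for $q=\Theta'(\lambda)$, where the trajectory then remains. If that profile has mass $m_q$, then (\ref{varadhan}) is at least $\Theta(\lambda)+\mu m_q-C/\tau$.

Inserting both bounds in (\ref{PF}) and letting $\tau\to\infty$ proves (\ref{micro}). Choosing $m_q=m_q^\pm$ according to the sign of $\mu$ proves (\ref{kink}).

\end{document}
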